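\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,cite}
\usepackage[hidelinks]{hyperref}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Gt}{\tilde{\Gamma}}
\newcommand{\sm}[1]{\begin{smallmatrix}#1\end{smallmatrix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bJ}{\mathbf{J}}

\title{\bf Elliptic Multiple Polylogarithms with Arbitrary Arguments\\ in Polynomial and Quasi-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
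We prove that elliptic multiple polylogarithms can be evaluated, with a guaranteed error bound, in time polynomial in the precision, the length, the weight and the bit size of the arguments. For bounded length and weight, a second algorithm computes $p$ bits in $O(p\log^3p)$ operations, even if all arguments, including the modular parameter, carry $p$ bits themselves. The implied constant grows only polylogarithmically when arguments become large, singular loci collide or the modular parameter approaches the real axis. In comparison, the existing $q$-series algorithm can require exponentially many path segments, sums a number of terms proportional to $p$, and estimates its error empirically. Our results are theoretical, and we do not report an implementation.
\end{abstract}

\section{Introduction}

Precise predictions for collider experiments depend on multiloop Feynman integrals, and an analytic formula for such an integral is useful only if the special functions in it can be turned into numbers. The demands vary widely. Phase-space integration visits thresholds and high-energy limits, where the arguments of these functions degenerate. Fixing boundary constants or searching for integer relations can require thousands of reliable digits.

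For multiple polylogarithms (MPLs)~\cite{Goncharov}, algorithms that accept any complex arguments have been available for two decades~\cite{VW}. Massive propagators often lead to elliptic curves (see ref.~\cite{review} for a review), and hence to elliptic multiple polylogarithms (eMPLs)~\cite{BL,BMMS,BDDT}. Walden and Weinzierl~\cite{WW} evaluate these within the domain of convergence of a series expansion. Duhr, Lorkowski, Marzucca, Mauch and Weinzierl~\cite{DLMMW} removed that restriction. They showed that every eMPL has a convergent $q$-series whose coefficients are built from MPLs, and implemented it in \texttt{GiNaC}. More recently, Baur and Duhr~\cite{IterInt} have evaluated general iterated integrals, eMPLs among them, by applying numerical solvers to a triangular system of differential equations.

To our knowledge, none of these methods for eMPLs comes with a proven bound on the error of its output or on its running time. Moreover, the algorithm of ref.~\cite{DLMMW} has two bottlenecks. The number of segments into which it cuts the contour can be exponential in the number of digits of the arguments. Its series converge geometrically, so that $p$ bits require of order $p$ terms, and summing them one by one takes of order $p^2$ operations.

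In this paper we remove both bottlenecks and control the error rigorously. We give one algorithm that runs in polynomial time in all parameters at once, and one that is quasi-linear in the precision for bounded length and weight. Both bounds hold uniformly in the arguments.

We build on several known ideas. Quasi-linear evaluation of the solutions of a fixed differential equation, by the \emph{bit-burst} method, is due to Chudnovsky and Chudnovsky~\cite{CC} and van der Hoeven~\cite{vdH99,vdH01}. That eMPLs can be written through iterated integrals of algebraic forms is known from refs.~\cite{BDDT,EZ}. These two facts do not yet give our result. The differential equation in the upper limit has transcendental coefficients that are needed to full precision, which destroys the quasi-linear cost. One must therefore move the curve and the singular loci as well, and do so stably when they collide. Our treatment of long contours is an instance of Euclidean (Rauzy) induction, and is close to algorithms for compressed curves on surfaces~\cite{EN,Eppstein}. Triangular systems and chains of local series expansions are standard tools for Feynman integrals~\cite{IterInt,DiffExp}.

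Section~\ref{sec:prelim} fixes our conventions and lists the results on fast arithmetic that we use. Section~\ref{sec:alg} states the main theorem and proves it by describing the algorithms step by step. Section~\ref{sec:appl} compares them with the $q$-series method, and section~\ref{sec:concl} contains our conclusions. Two appendices supply estimates for the kernels and the bit-burst algorithm in several variables.

\section{Mathematical Preliminaries}\label{sec:prelim}

\subsection{Tori and Integration Kernels}

For $\im\tau>0$ let $\Lambda_\tau=\Z+\tau\Z$, and let $\cF=\{\tau:\im\tau>0,\ |\re\tau|\le\frac12,\ |\tau|\ge1\}$. The kernels $g^{(m)}$ are generated by the Eisenstein-Kronecker series
\begin{equation}\label{eq:F}
F(t,\alpha,\tau)=\frac{\theta_1'(0,\tau)\,\theta_1(t+\alpha,\tau)}{\theta_1(t,\tau)\,\theta_1(\alpha,\tau)}=\sum_{m\ge0}g^{(m)}(t,\tau)\,\alpha^{m-1}\,.
\end{equation}
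They have at most simple poles, all on $\Lambda_\tau$. The function $F$ has period $1$ in $t$, and~\cite{BL}
\begin{align}
F(t+\tau,\alpha,\tau)&=e^{-2\pi i\alpha}F(t,\alpha,\tau)\,,\label{eq:per}\\
F(\omega t,\omega\alpha,\tau)&=\omega^{-1}e^{-2\pi i c\omega t\alpha}F(t,\alpha,\tau')\,,\qquad \omega=c\tau+d\,,\quad\tau'=\frac{a\tau+b}{c\tau+d}\,,\label{eq:mod}
\end{align}
for $\left(\sm{a&b\\c&d}\right)\in\mathrm{SL}(2,\Z)$. We usually suppress the argument $\tau$.

Define $G_j$ by $g^{(1)}(t)=1/t-\sum_{j\ge1}G_jt^{j-1}$. The Weierstrass function satisfies
\begin{equation}\label{eq:wp}
\partial_tg^{(1)}=-\wp-G_2\,,\qquad \wp'^2=4\wp^3-g_2\wp-g_3=4\prod_{i=1}^3(\wp-e_i)\,,\qquad \wp''=6\wp^2-\tfrac12g_2\,.
\end{equation}
The $G_j$ with $j\ne2$ are polynomials in $g_2,g_3$, determined recursively by the last equation. Applying $\alpha\partial_\alpha\log$ to $\alpha F$ gives
\begin{equation}\label{eq:grec}
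m\,g^{(m)}=\sum_{j=1}^m\Big(\frac{\partial_t^{\,j-1}g^{(1)}}{(j-1)!}+G_j\Big)g^{(m-j)}\,,\qquad g^{(0)}=1\,.
\end{equation}
Hence $g^{(m)}\in\Q[g^{(1)},\wp,\wp',G_2,g_2,g_3]$.

\subsection{Elliptic Multiple Polylogarithms}\label{sec:empl}

An eMPL of length $k\ge1$ and weight $n=n_1+\dots+n_k$ is the iterated integral
\begin{equation}\label{eq:Gt}
\Gt\left(\sm{n_1&\dots&n_k\\z_1&\dots&z_k};z,\tau\right)=\int_0^z\dd t\,g^{(n_1)}(t-z_1)\,\Gt\left(\sm{n_2&\dots&n_k\\z_2&\dots&z_k};t,\tau\right),\qquad \Gt(;t,\tau)=1\,,
\end{equation}
where we take $z\ne0$. We call the elements of
\[
S=\{0,z,z_1,\dots,z_k\}+\Lambda_\tau
\]
the \emph{marked points}. The contour is the segment $[0,z]$. It passes marked points in its interior on the left or on the right, and the side may be prescribed freely for each class in $S/\Lambda_\tau$.

\paragraph{Regularisation.} Near an endpoint $v\in\{0,z\}$, any iterated primitive of the kernels has the form
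\begin{equation}\label{eq:logexp}
Y(t)=\sum_{m=0}^k\ell_v(t)^m\,Y_m(t)\,,\qquad \ell_v(t)=\Log\big(-2\pi i(t-v)\big)\,,
\end{equation}
where the $Y_m$ are holomorphic at $v$ and the logarithm takes its principal value on the contour. Put $\Reg_vY=Y_0(v)$. The constants of integration in eq.~\eqref{eq:Gt} are fixed by $\Reg_0\Gt=0$. This is the shuffle regularisation of ref.~\cite{DLMMW}, because $\Reg_0$ is multiplicative and annihilates both the convergent eMPLs and the function $\Gt\left(\sm{1\\0};t,\tau\right)=\ell_0(t)+O(t)$ used there. The value at the upper limit is defined by $\Reg_z$. It equals the ordinary limit whenever that exists.

\subsection{Input Size and Fast Arithmetic}\label{sec:size}

Since eMPLs jump across branch cuts, their arguments must be given exactly. We take $z,z_j,\tau\in\Q(i)$, with numerators and denominators of at most $h$ bits. This includes floating-point arguments. Separately from $h$, we measure how degenerate the arguments are by the least integer $L\ge2$ such that
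\begin{equation}\label{eq:L}
|z|,\ |z_j|,\ |\tau|,\ \frac1{\im\tau}\le2^L\,,\qquad |v-v'|\ge2^{-L}\quad\text{for all distinct }v,v'\in S\,.
\end{equation}
Singular loci are allowed to coincide exactly, with each other or with the endpoints. The difference of two marked points has a denominator of $O(h)$ bits, so $L=O(h)$ always. When a generic point is specified to more and more digits, $h$ grows while $L$ stays bounded.

We set $K=k+n+L$, and call a quantity \emph{moderate} if its absolute value is at most $2^{K^{O(1)}}$. Costs are counted in bit operations. All implied constants are effectively computable, and are absolute unless stated otherwise. We use the following results.
\begin{itemize}
\item[(F1)] Integers of $P$ bits can be multiplied in time $O(P\log P)$~\cite{HvdH}. Division, greatest common divisors, square roots, $\pi$, $\exp$ and $\log$ at $P$ bits cost $O(P\log^2P)$~\cite{BZ}.
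\item[(F2)] The product of $N$ matrices of fixed size with $B$-bit entries in $\Z[i]$ costs $O(NB\log^2(NB))$ by binary splitting~\cite{CC,BZ}.
\item[(F3)] The first $O(P)$ coefficients of the product of two power series with $O(P)$-bit coefficients in $\Z[i]$ cost $O(P^2\log^2P)$. This remains true if the $j$-th coefficient has to be returned before input coefficients of higher index are known~\cite{relax}.
\item[(F4)] The function $\theta_{00}(u,\tau)=\sum_{m\in\Z} e^{\pi im^2\tau+2\pi imu}$ can be computed to within $2^{-P}$ in time $O(P\log^2P)$, uniformly for $\tau\in\cF$, $|\re u|\le\frac12$ and $|\im u|\le\frac12\im\tau$~\cite{Labrande,EK}.\footnote{Ref.~\cite{EK} gives a deterministic algorithm for $e^{-\pi(\im u)^2/\im\tau}\theta_{00}$. Removing the prefactor loses $O(P)$ bits if $\im\tau\le P$. Otherwise the terms with $|m|\le1$ already suffice.}
\end{itemize}

\section{Numerical Evaluation of eMPLs with Proven Cost}\label{sec:alg}

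Our main result is the following.

\begin{theorem}
There are two deterministic algorithms which, given any eMPL with arguments in $\Q(i)$ and any $p\ge2$, return its value with absolute error at most $2^{-p}$. Their running times are bounded by
\begin{align}
&\text{\rm(a)}\qquad (k+n+L)^{O(1)}\,(p+h)^2\log^2(p+h)\,,\label{eq:a}\\
&\text{\rm(b)}\qquad C_{k+n}\,L^{O(1)}\,(p+h)\log^3(p+h)\,.\label{eq:b}
\end{align}
The exponents are absolute, and $C_{k+n}$ depends only on $k+n$.
\end{theorem}

Since $L=O(h)$, the first bound is polynomial in $k$, $n$, $h$ and $p$. The rest of this section proves the theorem by constructing the algorithms. They differ only in the last of the following steps.
\begin{enumerate}
\item Move $\tau$ to $\cF$, and encode the eMPL in matrices on which lattice translations act simply.
\item Reduce the contour to $O(k)$ segments, each no longer than a lattice cell.
\item Replace passages through long empty strips, and the two regularised ends, by short closed loops on the torus.
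\item Cut the remaining paths into $K^{O(1)}$ elementary steps.
\item Evaluate the integrals over these steps, (a) by Taylor series or (b) by a bit-burst algorithm.
\end{enumerate}

\subsection{Reducing the Modular Parameter}\label{sec:step1}

Gauss's lattice reduction finds, in $O(L)$ iterations, a modular transformation with $\tau'\in\cF$. Then $\omega=c\tau+d$ is a shortest non-zero vector of $\Lambda_\tau$, so $2^{-L}\le|\omega|\le1$ and $|c|\le2^L$. We divide $t$, $z$ and the $z_j$ by $\omega$, and \emph{from now on write $\tau,z,z_j,S$ for the reduced data}. The reduced arguments have $O(h)$ bits and modulus at most $2^{O(L)}$, and distinct marked points are still at least $2^{-L}$ apart. The logarithms in eq.~\eqref{eq:logexp} become $\ell_v=\Log(-2\pi i\omega(t-v))$. In a reduced lattice, the nearest lattice point to a given point is one of $O(1)$ candidates. This allows us to compute $L$, as well as the square of
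\[
\rho(t)=\min\{1,\dist(t,S)\}
\]
for rational $t$.

Introduce an auxiliary variable $s$, put $\kappa=-c\omega$, and define
\begin{equation}\label{eq:phi}
\phi_j(t;s)=[\alpha^{n_j-1}]\;e^{2\pi i\alpha\,(s+\kappa(t-z_j))}\,F(t-z_j,\alpha,\tau)\,.
\end{equation}
This is a polynomial in $s$ of degree at most $n_j$. (The variable $s$ is essentially the fibre coordinate of the universal vector extension, cf.~refs.~\cite{BL,FM}.) By eq.~\eqref{eq:mod}, the $j$-th form of the original eMPL equals $\omega^{1-n_j}\phi_j(t;0)\,\dd t$. By eq.~\eqref{eq:per}, for $\lambda=m+m'\tau\in\Lambda_\tau$,
\begin{equation}\label{eq:chi}
\phi_j(t+\lambda;s)=\phi_j(t;s+\chi(\lambda))\,,\qquad\chi(\lambda)=\kappa\lambda-m'\,.
\end{equation}

To a path $\gamma$ in $\C\setminus S$ we attach the unipotent upper triangular matrix with entries
\[
U_\gamma(s)_{ij}=\int_\gamma\phi_{i+1}\cdots\phi_j\,,\qquad0\le i\le j\le k\,,
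\]
where the leftmost kernel is integrated last. It depends only on the homotopy class of $\gamma$. Path composition~\cite{Chen} and eq.~\eqref{eq:chi} give
\begin{equation}\label{eq:U}
U_{\gamma_1\gamma_2}=U_{\gamma_2}U_{\gamma_1}\,,\qquad U_{\gamma+\lambda}(s)=U_\gamma(s+\chi(\lambda))\,.
\end{equation}
We write $U(t,a)$ when the path from $a$ to $t$ is understood.

Put $\delta=2^{-L}/(100(k+2))$, and surround every marked point by an axis-parallel square of half-side $\delta$. These squares are disjoint. Whenever a segment crosses a square, we replace the chord by the part of the boundary on the same side of the centre. If the chord contains the centre, we use the prescribed side. All segments below are understood to be \emph{indented} in this way, so that $\rho\ge\delta$ along them.

Let $[0,z]$ leave the square around $0$ at $a_0$ and enter the square around $z$ at $a_z$. Put $R_v=\Reg_vU(\,\cdot\,,a_v)$ for $v\in\{0,z\}$. The matrix $U(t,a_0)R_0^{-1}$ consists of iterated primitives, and its regularised value at $0$ is the identity. The original eMPL is therefore
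\begin{equation}\label{eq:master}
\Gt=\omega^{k-n}\,\big(R_z\,U_{[a_0,a_z]}\,R_0^{-1}\big)_{0k}\Big|_{s=0}\,.
\end{equation}

\subsection{Compressing the Path of Integration}\label{sec:step2}

The contour may cross exponentially many lattice cells. However, only $O(k)$ different crossings occur up to homotopy and translation, and their order is dictated by a rotation of a circle.

Call a segment \emph{short} if both of its coordinates in the basis $(1,\tau)$ vary by at most $1$. Choose $(\lambda_1,\lambda_2)$ among $(\pm1,\tau)$ and $(\pm\tau,1)$ such that
\[
z=X(\lambda_1+\psi\lambda_2)\,,\qquad0<X\le2^{O(L)}\,,\qquad-1\le\psi\le1\,.
\]
The $\lambda_1$-coordinates of the marked points take at most $k+2$ values modulo $1$. Let $x_*\in(0,1)$ be the midpoint of a largest gap between them, and put $b=x_*\lambda_1$. Both heights of a lattice cell are at least $\sqrt3/2$. Hence the lines $b+m\lambda_1+\R\lambda_2$, $m\in\Z$, stay at distance at least $\sqrt3/(4k+8)$ from $S$, and they miss all squares.

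If $X<x_*$, the segment $[a_0,a_z]$ is short and this step is finished. Otherwise the contour meets these lines at the points
\[
t_m=b+m\lambda_1+y_m\lambda_2\,,\qquad y_m=(x_*+m)\psi\,,\qquad0\le m\le M=\lfloor X-x_*\rfloor\,.
\]
For $y\in[0,1)$ put $\lambda(y)=\lambda_1+\lfloor y+\psi\rfloor\lambda_2$, and let $\gamma_y$ be the path made of the three short segments
\begin{equation}\label{eq:gammay}
b\;\to\;b+y\lambda_2\;\to\;b+\lambda_1+(y+\psi)\lambda_2\;\to\;b+\lambda(y)\,.
\end{equation}
Let $b_m=b+m\lambda_1+\lfloor y_m\rfloor\lambda_2$, and denote fractional parts by braces. The translate $\gamma_{\{y_m\}}+(b_m-b)$ is the path $b_m\to t_m\to t_{m+1}\to b_{m+1}$. So the contour is homotopic to $a_0\to t_0\to b_0$, followed by these translates for $0\le m<M$, followed by $b_M\to t_M\to a_z$.

Pairs consisting of a lattice vector and a unipotent matrix of polynomials in $s$ form a group under
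\[
(\lambda',U')\,(\lambda,U)=\big(\lambda+\lambda',\;U'(s+\chi(\lambda))\,U(s)\big)\,.
\]
Define $W(y)=(\lambda(y),U_{\gamma_y})$, and extend it with period $1$. By eq.~\eqref{eq:U}, the matrix of the path from $b_0$ to $b_M$ is the second component of
\begin{equation}\label{eq:prod}
W(y_0+(M-1)\psi)\cdots W(y_0+\psi)\,W(y_0)\,,
\end{equation}
with $s$ shifted by $\chi(b_0-b)$.

Each class of marked points lies on the unindented middle segment of eq.~\eqref{eq:gammay} for exactly one $y\in[0,1)$. Add to these values $y=0$ and the value with $y+\psi\in\Z$. Between these at most $k+4$ exceptional points, varying $y$ is a homotopy in $\C\setminus S$ with fixed endpoints, so $W$ is constant there. In particular, $W$ takes at most $2k+8$ values.

\begin{lemma}\label{lem:euclid}
Let $W$ be a map from $\R/Q\Z$ to a group, constant on the arcs between $r\ge1$ exceptional points. For $M\ge1$, the product~\eqref{eq:prod} can be formed from the values of $W$ with $O((r+\log M)^4)$ multiplications. For rational data, the list of multiplications is found with $(r+\log M)^{O(1)}$ arithmetic operations, without enlarging the common denominator.
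\end{lemma}

\begin{proof}
Reduce $\psi$ modulo $Q$, and reflect the circle if necessary, so that $0\le\psi\le Q/2$. If $\psi=0$, the product is a power, which we form by repeated squaring. Otherwise identify the circle with $[0,Q)$ and declare $0$ exceptional.

Split the sequence $y_0,y_0+\psi,\dots$ into maximal increasing runs, which we call laps. A lap passes the exceptional points and the intervals between them in order. Its contribution is therefore a product of at most $2r+2$ powers of values of $W$, whose exponents are obtained by division with remainder. We treat the first and the last lap in this way.

Suppose that there are other laps. Each of them starts at some $y\in[0,\psi)$ and contributes
\[
W'(y)=W(y+(N_y-1)\psi)\cdots W(y)\,,\qquad N_y=\lceil(Q-y)/\psi\rceil\,.
\]
The next lap starts at $y+N_y\psi-Q\equiv y-Q\pmod\psi$. We have $N_y\ge2$ because $\psi\le Q/2$. We also have $N_y\le M+1$ for all $y\in[0,\psi)$, because $N_y$ varies by at most $1$. The map $W'$ is constant between the residues modulo $\psi$ of $Q$ and of the exceptional points. We tabulate its $O(r)$ values with $O(r^2\log(M+1))$ multiplications.

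What remains is a problem of the same type for $W'$ on $\R/\psi\Z$, with rotation by $-Q$, at most $r+2$ exceptional points and at most $M/2$ factors. The recursion ends after $O(\log(M+1))$ levels.
\end{proof}

Every group element formed in this proof is a product of at most $2^{O(L^2)}$ original factors, which is a moderate number. It remains to compute $R_0$, $R_z$ and the matrices of $O(k)$ short segments.

\subsection{Crossing Long Strips and Regularising the Endpoints}\label{sec:step3}

A short segment can still have a Euclidean length of order $\im\tau$, most of it in horizontal strips without marked points. We avoid integrating across these strips. The simplest example is a $1$-periodic function $\phi$, holomorphic in a strip containing $a$ and $a'$. Differentiating with respect to $a'$ shows that
\[
\int_a^{a'}\phi(t)\,\dd t=\int_{a'}^{a'+1}t\,\phi(t)\,\dd t-\int_a^{a+1}t\,\phi(t)\,\dd t\,.
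\]
We now extend this identity, which is of Euler-Maclaurin type, to iterated integrals. The same argument computes regularised values. Consider the following two settings.
\begin{itemize}
\item \emph{Strip.} The domain is an open horizontal strip without marked points. We put $Tt=t+1$ and $\sigma(t)=t$.
\item \emph{Endpoint.} The domain is the universal cover of $0<|t-v|<2^{-L}$, where $v\in\{0,z\}$. The map $T$ is one anticlockwise turn, and
\begin{equation}\label{eq:sigma}
2\pi i\,\sigma(t)=\ell_v(t)+\log\frac{\theta_1(t-v)}{(t-v)\,\theta_1'(0)}\,,\qquad\dd\sigma=\frac{g^{(1)}(t-v)}{2\pi i}\,\dd t\,,
\end{equation}
where the second logarithm is holomorphic in the disc and vanishes at $v$.
\end{itemize}
In both settings $\sigma\circ T=\sigma+1$. Put $\Delta Y=Y\circ T-Y$, and say that a holomorphic function $Y$ has \emph{order at most $D$} if $\Delta^{D+1}Y=0$. Equivalently, $Y(T^mt)$ is a polynomial in $m\in\Z$ of degree at most $D$.

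The order of a product is at most the sum of the orders, and taking a primitive raises the order by at most one. The kernel $\phi_j$ has order at most $n_j$ in a strip, by eq.~\eqref{eq:chi}, and order $0$ at an endpoint. Thus all entries of $U(\,\cdot\,,a)$ have order at most
\[
D=k+n\,.
\]

\begin{lemma}\label{lem:avg}
Let $J_0=Y$ have order at most $D$, and choose primitives $\dd J_i=J_{i-1}\,\dd\sigma$ for $1\le i\le D+1$. Then $\Delta^{D+1}J_{D+1}=\Pi_Y(\sigma)$ for a polynomial $\Pi_Y$ of degree at most $D$ that does not depend on these choices. The linear functional
\begin{equation}\label{eq:mu}
\mu(Y)=\Big(\frac{\partial_\sigma}{e^{\partial_\sigma}-1}\Big)^{D+1}\Pi_Y(\sigma)\Big|_{\sigma=0}
\end{equation}
satisfies $\mu(1)=1$. At an endpoint, $\mu(Y)=\Reg_vY$ for every $Y$ of the form~\eqref{eq:logexp}.
\end{lemma}

\begin{proof}
The form $\dd\sigma$ is invariant under $T$, so $\dd(\Delta^{D+1}J_i)=(\Delta^{D+1}J_{i-1})\,\dd\sigma$. Starting from $\Delta^{D+1}J_0=0$, we find that $\Delta^{D+1}J_i$ is a polynomial in $\sigma$ of degree less than $i$. Two choices of $J_{D+1}$ differ by a polynomial in $\sigma$ of degree at most $D$, which $\Delta^{D+1}$ annihilates.

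On polynomials in $\sigma$ we have $\Delta=e^{\partial_\sigma}-1$. If $Y$ is such a polynomial, it follows that $\Pi_Y=\big((e^{\partial_\sigma}-1)/\partial_\sigma\big)^{D+1}Y$. Hence $\mu(Y)$ is the constant term of $Y$, and $\mu(1)=1$.

Finally, let $Y$ be as in eq.~\eqref{eq:logexp}. By eq.~\eqref{eq:sigma}, $Y=\sum_mY_m(v)(2\pi i\sigma)^m+Z$, where $Z$ has order at most $D$ and $Z=O(|t-v|^{1/2})$ in every sector of finite angle. The successive primitives of $Z$ taken from $v$ satisfy the same estimate. So $\Pi_Z(\sigma)\to0$ as $t\to v$, while $\sigma\to\infty$. This forces $\Pi_Z=0$, and $\mu(Y)=Y_0(v)$.
\end{proof}

Apply $\mu$ entrywise and put $A(a)=\mu(U(\,\cdot\,,a))$, which is a unipotent matrix. For two points $a,a'$ of a strip, we apply $\mu$ to $U(t,a)=U(t,a')\,U(a',a)$. Together with the last statement of the lemma, this gives
\begin{equation}\label{eq:jump}
U(a',a)=A(a')^{-1}A(a)\quad\text{in a strip}\,,\qquad R_v=A(a_v)\quad\text{at an endpoint}\,.
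\end{equation}

To compute $A(a)_{ij}$, take all primitives from $a$. Then $J_{D+1}$ is the iterated integral of the word
\begin{equation}\label{eq:word}
\underbrace{\dd\sigma\cdots\dd\sigma}_{D+1}\;\phi_{i+1}\cdots\phi_j\,.
\end{equation}
The polynomial $\Pi_Y$ is determined by its values at $\sigma(a),\dots,\sigma(a)+D$, and these involve $J_{D+1}$ only at $a,Ta,\dots,T^{2D+1}a$. Hence $A(a)_{ij}$ is a linear combination of these $2D+2$ values. The coefficients are polynomials in $\sigma(a)$ of degree at most $D$, whose rational coefficients have moderate numerators and a moderate common denominator. In a strip, the path needed is the horizontal segment $[a,a+2D+1]$. At an endpoint, it consists of $2D+1$ turns around the square.

Now consider a short segment. Its real part varies by at most $3/2$ and its imaginary part by at most $\im\tau$. It therefore meets only $O(k)$ of the bands $|\im(t-v)|<1$, $v\in S$, and its total length inside them is $O(k)$. We keep these pieces, which contain all indentations. Each of the $O(k)$ other pieces lies in a strip, and we treat it by eq.~\eqref{eq:jump}. The horizontal segments that this introduces have $\rho=1$.

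\subsection{Passing to Elementary Integrals}\label{sec:step4}

We are left with $K^{O(1)}$ straight sides, each of length $O(K)$, on which $\rho\ge\delta$. Let $\varepsilon\le1/16$ be a small absolute constant, to be fixed in section~\ref{sec:step5b}. We bisect each side recursively until every piece $[t_0,t_1]$ satisfies
\begin{equation}\label{eq:elem}
|t_1-t_0|\le\varepsilon\,\rho(t_0)\,.
\end{equation}
We call such a piece an \emph{elementary step}.

To count the steps, note that $\rho$ is $1$-Lipschitz. If a piece of length $l$ arose by bisection, its parent violated eq.~\eqref{eq:elem}, so $\rho\le2l/\varepsilon+2l$ on it. It therefore contributes at least $\varepsilon/4$ to $\int|\dd t|/\rho$. On the other hand, only $O(kK)$ marked points lie within distance $1$ of a side, because the points of one class are at least $1$ apart. Each contributes $O(\log(1/\delta))=O(K)$ to the integral, and the part of the side with $\rho=1$ contributes $O(K)$. Hence there are $K^{O(1)}$ elementary steps in total. Their endpoints are moderate and are found by exact arithmetic on rational numbers of $K^{O(1)}h$ bits.

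An \emph{elementary integral} is the iterated integral, over an elementary step, of a consecutive subword of one of the words~\eqref{eq:word}, with $s\in\{0,\dots,n\}$. These values of $s$ suffice, because the entries of $U_{\gamma_y}(s)$ can be recovered by interpolation. There are $K^{O(1)}$ elementary integrals, and they are moderate by appendix~\ref{app:kernels}.

\begin{lemma}\label{lem:error}
Let $P=p+h+K^{C_0}$, where $C_0$ is a sufficiently large absolute constant. Given the elementary integrals, $\sigma(a_0)$ and $\sigma(a_z)$ to within $2^{-P}$, one can compute the eMPL to within $2^{-p}$ in time $K^{O(1)}P\log^2P$.
\end{lemma}

\begin{proof}
An entry of a product of $N$ unipotent triangular matrices of size $m+1$ is a sum of at most $(2N)^m$ monomials in their off-diagonal entries, each of degree at most $m$. For $m=O(K)$ and moderate $N$, this is a polynomial of degree $K^{O(1)}$ whose coefficients have a moderate sum of absolute values. The same is true of the entries of the inverse of a unipotent matrix, of the formula for $A(a)$, of interpolation in $s$, and of moderate shifts of $s$.

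This property survives a bounded number of compositions, and only a bounded number occur. We multiply along polygons, form the matrices $A(a)$ and their inverses, assemble the short segments and the paths $\gamma_y$, interpolate in $s$, form the product~\eqref{eq:prod}, and apply eq.~\eqref{eq:master}. Thus $\Gt$ is such a polynomial in the given moderate numbers. Errors of size $2^{-P}$ change it by at most $2^{-P+K^{O(1)}}\le2^{-p-1}$.

We round the given numbers to dyadic numbers once, keep all diagonal entries equal to $1$, and then compute \emph{exactly}. By lemma~\ref{lem:euclid} this takes $K^{O(1)}$ arithmetic operations. Each intermediate result is a polynomial of the same kind in the rounded numbers and in the rational numbers $\omega^{\pm1}$, $\chi(1)$, $\chi(\tau)$ and the strip values $\sigma(a)$. Its coefficients have a moderate common denominator. Hence it has $K^{O(1)}P$ bits, and (F1) gives the cost. Finally we round the result to within $2^{-p-1}$.
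\end{proof}

The two numbers $\sigma(a_v)$ are computed in appendix~\ref{app:kernels}. Below we may increase $C_0$, so that any of our moderate bounds is less than $2^{P-2}$.

\subsection{Evaluating Elementary Integrals in Polynomial Time}\label{sec:step5a}

Choose a power of two $r$ with $\rho(t_0)/16<r\le\rho(t_0)/8$, and put $t=t_0+ru$. The step ends at a point with $|u|<1$. On $|u|\le4$ we have $\rho(t)\ge\rho(t_0)/2$, so the kernels and their iterated integrals from $t_0$ are holomorphic and moderate there. Their $j$-th Taylor coefficients are bounded by a moderate multiple of $4^{-j}$. The first $P$ coefficients therefore determine an elementary integral to within $2^{-P-1}$.

For $v\in\{0,z,z_1,\dots,z_k\}$ write $r^2\wp(t_0-v+ru)=\sum_jx_ju^j$. By eq.~\eqref{eq:bounds}, the $x_j$ are bounded by an absolute constant. Appendix~\ref{app:kernels} provides $x_0$ and $x_1$, and eq.~\eqref{eq:wp} gives
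\[
(j+1)(j+2)\,x_{j+2}=6\sum_{i=0}^jx_ix_{j-i}-\tfrac12r^4g_2\,\delta_{j0}\,.
\]
We evaluate the sums exactly and round each $x_{j+2}$. As long as the errors are below $1$, their maximum grows by at most a constant factor in each step. So $O(P)$ coefficients can be computed to $O(P)$ bits with a working precision of $O(P)$ bits. By (F3), this costs $O(P^2\log^2P)$.

From these series and the values $g^{(1)}(t_0-v)$ we obtain the kernels by eqs.~\eqref{eq:wp}, \eqref{eq:grec} and~\eqref{eq:phi}, and then the iterated integral. This takes $K^{O(1)}$ sums, products, derivatives and primitives of truncated series. Measure errors by the sum of the absolute values of the coefficients. This norm is submultiplicative, so each operation amplifies the error by at most $P$ times a moderate number. The total loss is $K^{O(1)}\log P$ bits, which is $O(P)$ for large $C_0$. Evaluating the last polynomial by Horner's rule costs $O(P^2\log P)$.

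Each elementary integral thus costs $K^{O(1)}P^2\log^2P$. With lemma~\ref{lem:error}, this proves part (a) of the theorem.

\subsection{Evaluating Elementary Integrals in Quasi-Linear Time}\label{sec:step5b}

We reduce all elementary integrals to a fixed finite family of functions on a fixed compact polydisc. For $c\in\C^r$ and a vector $\nu\in\{0,\frac12,1,\frac32,\dots\}^r$, put
\[
\Phi_\nu(w)=\prod_{i=1}^r(w-c_i)^{-\nu_i}\,,
\]
with principal branches. The following lemma is proved in appendix~\ref{app:burst}.

\begin{lemma}\label{lem:burst}
Fix $r$ and $\nu^{(1)},\dots,\nu^{(m)}$. From $O(P)$-bit approximations of the $c_i$, the iterated integral $\int_4^1\Phi_{\nu^{(1)}}\cdots\Phi_{\nu^{(m)}}$ can be computed to within $2^{-P}$ in time $O(P\log^3P)$. The implied constants depend on the fixed data, but are uniform for $|c_i|\le2^{-9}$, however close the $c_i$ are to each other.
\end{lemma}

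Let $\eta=t_1-t_0$. If $|\eta|\le2^{-2P}$, every elementary integral of positive length vanishes to the required accuracy. Assume $|\eta|>2^{-2P}$, and put
\[
u=t-t_0+\eta\in[\eta,2\eta]\,,\qquad x=\wp(u)\,,\qquad y=\wp'(u)\,,\qquad\dd t=\dd x/y\,.
\]
For $v\in\{0,z,z_1,\dots,z_k\}$ let $\xi=\xi_v=v-t_0+\eta$, so that $t-v=u-\xi$. By eq.~\eqref{eq:elem}, $\dist(\xi,\Lambda_\tau)\ge(\varepsilon^{-1}-1)|\eta|$. Differentiating the addition theorem of the Weierstrass $\zeta$-function with respect to $\xi$ gives
\[
\wp(u-\xi)=\wp(\xi)+\frac12\,\frac{\partial}{\partial\xi}\,\frac{y+\wp'(\xi)}{x-\wp(\xi)}\,.
\]
Differentiate this up to two more times in $\xi$, and multiply by $\dd x/y$. We find that the differentials of the four functions
\begin{equation}\label{eq:four}
t\,,\qquad g^{(1)}(t-v)\,,\qquad\wp(t-v)\,,\qquad\wp'(t-v)
\end{equation}
are linear combinations of
\begin{equation}\label{eq:forms}
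\frac{\dd x}{y}\,,\qquad\frac{\dd x}{(x-\wp(\xi))^j}\,,\qquad\frac{\dd x}{y\,(x-\wp(\xi))^j}\,,\qquad1\le j\le4\,,
\end{equation}
with coefficients in $\Q[\wp(\xi),\wp'(\xi),g_2,G_2]$. In particular, we never divide by the discriminant or by a difference of singular points.

Next we pass to the affine coordinate
\[
w=1+3\,\frac{x-\wp(2\eta)}{\wp(\eta)-\wp(2\eta)}\,.
\]
We have $|\eta|\le\varepsilon$, and $\wp(u)=u^{-2}+O(|u|^2)$ uniformly for $\tau\in\cF$. Therefore
\[
w=4\eta^2x\,\big(1+O(\varepsilon^4)\big)+O(\varepsilon^4)\,.
\]
The step is mapped to a path from $w=4$ to $w=1$ that stays within $O(\varepsilon^4)$ of $[1,4]$. Let $c_1,c_2,c_3$ be the images of $e_1,e_2,e_3$, and let $c_4,\dots,c_r$, with $r=k+5$, be the images of the $\wp(\xi_v)$. By eq.~\eqref{eq:bounds}, all $c_i$ are $O(\varepsilon^2)$.

We now fix $\varepsilon$ so small that $|c_i|\le2^{-9}$ and the path lies in $\re w>\frac12$. The path can then be straightened to the real segment. Since
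\[
y=\wp'(2\eta)\prod_{i=1}^3\frac{(w-c_i)^{1/2}}{(1-c_i)^{1/2}}\,,
\]
each form in eq.~\eqref{eq:forms} is a constant multiple of some $\Phi_\nu(w)\,\dd w$.

Consider the linear span of the iterated integrals of such forms from $4$ to $w$, including the constant $1$. It contains the functions~\eqref{eq:four}. It is closed under products, by the shuffle relations~\cite{Chen}, and under integration against $\dd t$. By eqs.~\eqref{eq:grec} and~\eqref{eq:phi}, it contains all our kernels and their iterated integrals from $t_0$.

In the rest of this subsection, constants may depend on $k+n$. The construction above writes an elementary integral as a combination of $O(1)$ integrals as in lemma~\ref{lem:burst}, drawn from a finite list that depends only on $k+n$. The coefficients and the $c_i$ are formed from the rational data, $\pi$, $G_2$, the $e_i$, and the values of $g^{(1)},\wp,\wp'$ at $\eta$, $2\eta$, $\xi_v$ and $t_0-v$. They require $O(1)$ arithmetic operations and the square roots $(1-c_i)^{1/2}$. All operands, and the inverses of all divisors, are bounded by $2^{O(P)}$. So a working precision of $O(P)$ bits suffices, and appendix~\ref{app:kernels} supplies the values in time $O(P\log^2P)$.

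By lemma~\ref{lem:burst}, each elementary integral costs $O(P\log^3P)$. With lemma~\ref{lem:error}, this proves part (b) and completes the proof of the theorem.

\section{Applications}\label{sec:appl}

\paragraph{Degenerate arguments.} Take $\tau=2^{-m}i$ and $z=(1+i)/3$, with fixed indices and fixed rational singular loci. The input has $O(m)$ bits. The algorithm of ref.~\cite{DLMMW} cuts the contour into segments of real extent less than $\frac12$ and imaginary extent less than $\frac12\im\tau$, so it needs more than $2^{m+1}/3$ of them. The modular transformation does not help: it leads to $\tau'=2^mi$ and $z'=\pm2^m(1-i)/3$, and the real extent then gives the same bound. Our algorithms use $m^{O(1)}$ elementary steps. The same exponential gain occurs for fixed $\tau$ and $|z|\approx2^m$.

\paragraph{High precision.} Suppose that $k$, $n$ and $L$ are bounded, and that the arguments are given with $h=O(p)$ bits. Then eq.~\eqref{eq:b} is $O(p\log^3p)$. This is optimal up to the logarithms, since the output has $p$ bits. By contrast, even the $q$-series for $\Gt\left(\sm{2\\0};z,\tau\right)$ worked out in ref.~\cite{DLMMW} needs a number of terms proportional to $p$ at a generic point.

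This regime includes the eMPLs in the two-loop Bhabha integral of ref.~\cite{DST}, which serves as a benchmark in ref.~\cite{DLMMW}. Their singular loci are rational combinations of $1$ and $\tau$, so their coincidences persist when $z$ and $\tau$ are rounded. If $z$ is not congruent to a singular locus, $L$ stays bounded as the rounding is refined. The regime also includes the regularised integrals with all $z_j=0$ and $z\in\{1,\tau\}$, which are elliptic multiple zeta values~\cite{BMMS} up to the choice of tangential base points.

\paragraph{Large length and weight.} The preparation steps of ref.~\cite{DLMMW} expand an eMPL into sums of words. For instance, shifting every singular locus by $\tau$ produces up to $\prod_j(n_j+1)$ words. Here this expansion is replaced by the shift of a single variable in eq.~\eqref{eq:U}, and shuffle regularisation is replaced by lemma~\ref{lem:avg}. This is why the bound~\eqref{eq:a} is polynomial in $k$ and $n$.

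\section{Conclusions}\label{sec:concl}

We have shown that eMPLs with arbitrary Gaussian rational arguments can be evaluated with a guaranteed error in polynomial time. For bounded length and weight, the time can be made quasi-linear in the precision. Both statements cover long contours, degenerating tori, colliding singular loci, poles on the contour and regularised endpoints.

Two questions remain open. First, the constant $C_{k+n}$ produced by our proof grows at least exponentially, and we do not know whether a single algorithm can be quasi-linear in $p$ and polynomial in $k+n$. Second, we have not implemented the algorithms, so we make no claim about the precision at which they overtake existing codes. Steps 1 to 4 do not depend on how the elementary integrals are evaluated, and could also be placed in front of a numerical solver such as that of ref.~\cite{IterInt}.

\appendix

\section{Estimates for the Integration Kernels}\label{app:kernels}

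Let $\tau\in\cF$ and $q=e^{2\pi i\tau}$, so that $|q|^{1/2}<0.07$. Put $\rho_0(u)=\min\{1,\dist(u,\Lambda_\tau)\}$. Jacobi's triple product reads
\[
\vartheta(u):=\theta_{00}\big(u+\tfrac{1-\tau}2,\tau\big)=(1-e^{2\pi iu})\prod_{m\ge1}(1-q^m)(1-q^me^{2\pi iu})(1-q^me^{-2\pi iu})\,,
\]
and we have
\begin{equation}\label{eq:theta}
\frac{\theta_1(u)}{\theta_1'(0)}=e^{-\pi iu}\,\frac{\vartheta(u)}{\vartheta'(0)}\,,\qquad g^{(1)}=\frac{\vartheta'}{\vartheta}-\pi i\,.
\end{equation}

\paragraph{Bounds.} By parity and quasi-periodicity, it suffices to consider the strip $0\le\im u\le\frac12\im\tau$. Within distance $1$ of this strip, $\vartheta$ is bounded by an absolute constant. Hence its derivatives of any fixed order are bounded on the strip. On the strip, the product over $m$ is also bounded away from zero. So $|\vartheta(u)|/\rho_0(u)$ and $|\vartheta'(0)|$ have positive absolute lower bounds. The number $G_2$ is a polynomial in $\pi i$, $\vartheta''(0)/\vartheta'(0)$ and $\vartheta'''(0)/\vartheta'(0)$, and the half-periods have $\rho_0\ge\frac12$. It follows that, for all $u\notin\Lambda_\tau$,
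\begin{equation}\label{eq:bounds}
g^{(1)}(u)=O\big(\rho_0(u)^{-1}+|u|\big)\,,\qquad\wp(u)=O\big(\rho_0(u)^{-2}\big)\,,\qquad G_2,\,e_i,\,g_2,\,g_3=O(1)\,.
\end{equation}
Cauchy's estimate on $|u|=\frac12$ gives $G_j=O(2^j)$, and hence $\wp(u)=u^{-2}+O(|u|^2)$ for $|u|\le\frac14$.

For $v\in S$ we have $\rho_0(t-v)\ge\rho(t)$. Suppose that $t$ and $v$ are moderate and $\rho(t)\ge\delta/2$. By Cauchy's estimate on a circle of radius $\delta/4$, the function $g^{(1)}(t-v)$ and its first $n$ derivatives are moderate. By eqs.~\eqref{eq:grec} and~\eqref{eq:phi}, so are the $\phi_j(t;s)$ for $0\le s\le n$.

\paragraph{Evaluation.} On the strip, (F4) computes $\vartheta$ to $O(P)$ bits in time $O(P\log^2P)$. Its first three derivatives follow from finite differences with a real step $2^{-O(P)}$, which raises the precision needed by a constant factor. Equations~\eqref{eq:theta} and~\eqref{eq:wp} then give $G_2$, as well as $g^{(1)}(u)$, $\wp(u)$ and $\wp'(u)$ for moderate $u$ with $\rho_0(u)\ge2^{-O(P)}$, within the same time. The divisions by $\vartheta(u)$ lose only $O(P)$ bits. The half-periods yield the $e_i$, and hence $g_2$ and $g_3$.

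Finally, $\delta\le|a_v-v|\le\sqrt2\,\delta<1/800$. The argument of the second logarithm in eq.~\eqref{eq:sigma} is then close to $1$, and $\sigma(a_v)$ is moderate. It is computed in time $O(P\log^2P)$ from eq.~\eqref{eq:theta} and (F1).

\section{A Bit-Burst Algorithm for Colliding Singularities}\label{app:burst}

In this appendix we prove lemma~\ref{lem:burst}. Constants may depend on $r$ and on the word $\nu^{(1)},\dots,\nu^{(m)}$, but not on $c$. We move $c$ from the origin to its target through approximations of rapidly increasing accuracy. Coordinates that cannot yet be resolved are kept exactly equal. Each move may therefore start at a singular point of the differential equation, and the main point is to show that this causes no instability.

\paragraph{The differential equation.} The system below combines the differential of MPLs~\cite{Goncharov} with the classical equations for Euler-type integrals~\cite{AK}. We derive it because the signs of its coefficients matter. Define the \emph{letters}
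\[
f_{\nu,0}=\Phi_\nu\,,\qquad f_{\nu,l}=\frac{\Phi_\nu}{w-c_l}\quad(1\le l\le r)\,.
\]
Let $\bI(c)$ be the vector of all functions
\begin{equation}\label{eq:family}
\Phi_{\nu'}(1)\,\Phi_{\nu''}(4)\,I(f_1,\dots,f_j)\,,\qquad I(f_1,\dots,f_j)=\int_4^1f_1\cdots f_j\,,\qquad0\le j\le m\,,
\end{equation}
where the $f_i$ are letters whose exponent vectors, together with $\nu'$ and $\nu''$, add up to $\nu^{(1)}+\dots+\nu^{(m)}$. This is a finite vector. It is holomorphic for $|c_i|<1$ and contains the integral we want.

Let $c$ move along a line $c(u)=c(0)+u\dot c$, where a dot denotes $\dd/\dd u$, and set $\dot c_0=0$. For $f=f_{\nu,l}$ put $\hat f=-\dot c_l\,f$. Differentiation and partial fractions give
\begin{equation}\label{eq:fdot}
\dot f_{\nu,0}=\sum_i\nu_i\,\dot c_i\,f_{\nu,i}\,,\qquad
\dot f_{\nu,l}=\partial_w\hat f_{\nu,l}+\sum_{i\ne l}\nu_i\,\frac{\dot c_i-\dot c_l}{c_i-c_l}\,\big(f_{\nu,i}-f_{\nu,l}\big)\quad(l\ge1)\,.
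\end{equation}
Here and below, terms with $\dot c_i=\dot c_l$ are omitted. They vanish before partial fractions are taken, so the formulas also hold if $c_i=c_l$ on the whole line.

We integrate the terms $\partial_w\hat f$ by parts inside $I(f_1,\dots,f_j)$. At the two ends this produces
\[
\hat f_1(1)\,I(f_2,\dots,f_j)-\hat f_j(4)\,I(f_1,\dots,f_{j-1})\,.
\]
For each pair of neighbours $f=f_{\nu,l}$ and $f'=f_{\tilde\nu,l'}$ it also produces one integral in which the pair is replaced by the single kernel
\[
f\hat f'-\hat ff'=(\dot c_l-\dot c_{l'})\,ff'\,.
\]
For $l,l'\ge1$ this kernel equals $\frac{\dot c_l-\dot c_{l'}}{c_l-c_{l'}}\,(f_{\nu+\tilde\nu,l}-f_{\nu+\tilde\nu,l'})$. If $l=0$ or $l'=0$, the product $ff'$ is already a letter.

All these operations, and differentiation of the prefactors, preserve the family~\eqref{eq:family}. Hence
\begin{equation}\label{eq:ode}
\dot\bI=\Big(\sum_{H:\,\dot H\ne0}\frac{\dot H}{H}\,\Omega_H+\sum_i\dot c_i\,\Xi_i\Big)\bI\,,
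\end{equation}
where $H$ runs over the functions $c_i-c_l$ $(i<l)$, $1-c_i$ and $4-c_i$. The matrices $\Omega_H$ and $\Xi_i$ are rational and independent of the line.

\paragraph{Absence of resonances.} Let $\Omega$ be the sum of the $\Omega_H$ over any set of functions of the form $H=c_i-c_l$. Order the components of $\bI$ by length. Integration by parts lowers the length, so $\Omega$ is block triangular, and its diagonal blocks come only from the last sum in eq.~\eqref{eq:fdot}. Since $\nu_i\ge0$, these blocks have non-negative off-diagonal entries and vanishing row sums. By Gershgorin's theorem, every eigenvalue of $\Omega$ has real part at most $0$. There are only finitely many such $\Omega$. Therefore
\begin{equation}\label{eq:resolvent}
j-\Omega\ \text{ is invertible and }\ \|(j-\Omega)^{-1}\|=O(1/j)\qquad\text{for all integers }j\ge1\,.
\end{equation}

\paragraph{The approximating points.} We work with $P'=P+O(\log P)$ bits. The vector $\bI$ is bounded and Lipschitz for $|c_i|\le\frac12$, so we may replace $c$ by a dyadic approximation with $P'$ bits and $|c_i|\le2^{-8}$. We construct points $c^{(a)}$ and integers $E_a$, for $a=0,1,\dots$, with the following properties:
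\begin{itemize}
\item[(i)] the coordinates of $c^{(a)}$ lie in $2^{-4E_a}\Z[i]$, and $|c^{(a)}_i-c_i|\le2^{-2E_a}$;
\item[(ii)] any two coordinates of $c^{(a)}$ are either equal or at least $2^{-E_a}$ apart;
\item[(iii)] $2E_a\le E_{a+1}=O(E_a)$.
\end{itemize}
Start with $c^{(0)}=0$ and $E_0=4$. Given $E_a$, consider the values $E=2\cdot8^jE_a$ for $0\le j\le\binom r2$. The intervals $(2^{-4E},2^{-E/2}]$ are disjoint, so one of them contains none of the distances $|c_i-c_l|$. Let $E_{a+1}=E$ be the corresponding value.

For this $E$, the condition $|c_i-c_l|\le2^{-4E}$ defines an equivalence relation, because $2^{1-4E}\le2^{-E/2}$. Replace all members of each class by one point of $2^{-4E}\Z[i]$ within $2^{-4E}$ of one member. Each coordinate moves by at most $2^{1-4E}\le2^{-2E}$, and different classes remain at least $2^{-E/2}-2^{1-4E}\ge2^{-E}$ apart. This defines $c^{(a+1)}$.

We stop as soon as $E_a\ge P'$, which happens after $O(\log P)$ stages. Then $\bI(c^{(a)})=\bI(c)+O(2^{-P'})$.

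\paragraph{One stage.} Take $c(0)=c^{(a)}$ and $\dot c=c^{(a+1)}-c^{(a)}$, and write $E=E_a$ and $\beta=2^{-E/2}$. Then $|\dot c_i|\le2^{1-2E}$, and $\bI(c(u))$ is holomorphic on a neighbourhood of $|u|\le1$.

The terms of eq.~\eqref{eq:ode} with $H(c^{(a)})=0$ add up to $\Omega/u$, with $\Omega$ as in eq.~\eqref{eq:resolvent}. For the other terms, $\dot H/H=\beta_H/(1+\beta_Hu)$, where by (ii)
\[
\beta_H=\frac{\dot H}{H(c^{(a)})}\,,\qquad|\beta_H|\le2^{2-E}\le\beta\,.
\]
Write $\bI(c(u))=\sum_j\bI_ju^j$ and $\Xi=\sum_i\dot c_i\,\Xi_i$. For $j\ge1$, eq.~\eqref{eq:ode} becomes
\begin{equation}\label{eq:rec}
\bJ_{H,j}=\beta_H\big(\bI_{j-1}-\bJ_{H,j-1}\big)\,,\qquad
\bI_j=(j-\Omega)^{-1}\Big(\Xi\,\bI_{j-1}+\sum_H\Omega_H\,\bJ_{H,j}\Big)\,,
\end{equation}
where $\bJ_{H,0}=0$ and $H$ now runs over the terms with $H(c^{(a)})\neq0$. So the whole series is determined by $\bI_0=\bI(c^{(a)})$.

For an \emph{arbitrary} initial vector $\bI_0$, eqs.~\eqref{eq:resolvent} and~\eqref{eq:rec} imply
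\[
\|\bI_j\|\le\frac Cj\sum_{i<j}\beta^{j-i}\|\bI_i\|
\]
for some constant $C$. The Taylor coefficients of $(1-\beta u)^{-C}$ satisfy this relation with equality, so $\|\bI_0\|(1-\beta u)^{-C}$ is a majorant of the series. Evaluating the majorant at $u=1/(2\beta)\ge2^{E/4}$ gives
\begin{equation}\label{eq:stable}
\sum_{j\ge0}\|\bI_j\|\le2^C\|\bI_0\|\,,\qquad\sum_{j\ge N}\|\bI_j\|\le2^{C-EN/4}\|\bI_0\|\,.
\end{equation}
We truncate after $N=\lceil4P'/E\rceil$ terms and round the sum to $P'$ bits. By eq.~\eqref{eq:stable}, a stage amplifies the inherited error by at most $2^C$ and adds an error $O(2^{-P'})$. After $O(\log P)$ stages the error is $P^{O(1)}2^{-P'}$, which is less than $2^{-P}$ for a suitable $P'=P+O(\log P)$.

\paragraph{Cost.} At $c=0$ all letters are powers of $w^{-1/2}$. Their iterated integrals from $4$ lie in $\Q[w^{\pm1/2},\log(w/4)]$. So the entries of $\bI(0)$ are fixed elements of $\Q[\log2]$, and they cost $O(P\log^2P)$.

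After adjoining the partial sum as a further component, eq.~\eqref{eq:rec} is a first-order recurrence of fixed dimension. By (i) and (iii), its $j$-th matrix has Gaussian rational entries whose numerators and common denominator have $O(E+\log j)$ bits. By (F2) and a final division, stage $a$ costs
\[
O\big(N(E_a+\log P)\log^2P\big)=O\Big(P\log^2P\,\Big(1+\frac{\log P}{E_a}\Big)\Big)\,.
\]
There are $O(\log P)$ stages and $\sum_a1/E_a\le\frac12$. The total is $O(P\log^3P)$, which proves lemma~\ref{lem:burst}.\hfill$\square$

\end{document}
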